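\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremoz}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{questionoz}{Question}

\numberwithin{equation}{section}
\renewcommand{\theequation}{e\thesection.\arabic{equation}}

\title[Explicit unitaries for diagonal quasi-free actions]{Explicit unitaries for diagonal quasi-free actions on Cuntz-Krieger algebras}
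\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Barlak and Szab\'o that diagonal quasi-free actions of finite abelian groups on Cuntz-Krieger algebras are strongly approximately inner. The unitaries are written down from averages of the shifts of a single isometry, using only the defining relations. The proof covers all simple Cuntz-Krieger algebras and does not require outerness.
\end{abstract}

\maketitle

\section*{Introduction}

The Cuntz-Krieger algebras \cite{CK} carry a natural supply of symmetries, the simplest of which multiply each generating partial isometry by a scalar. Up to conjugacy, these account for all actions of finite abelian groups by diagonal quasi-free automorphisms. Izumi \cite{Izumi} calls an action of such a group strongly approximately inner if each of its automorphisms is a limit of inner automorphisms coming from the fixed point algebra. This property is the hypothesis of his classification of actions of cyclic groups of prime power order on $\CO_2$, and he verified it for quasi-free actions on Cuntz algebras \cite[Proposition~5.6(2)]{Izumi}. Barlak and Szab\'o \cite{BS} asked about the following extension.

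\begin{questionoz}
Does strong approximate innerness hold for all outer diagonal quasi-free actions of finite abelian groups on simple, purely infinite algebras $\CO_A$?
\end{questionoz}

Their main result \cite[Corollary~2.7]{BS} says that it does when $A$ is aperiodic. The purpose of this note is to prove that result directly from the relations. The argument needs neither aperiodicity nor outerness.

\begin{theoremoz}[see Corollary~\ref{cor:main}]
Let $A$ be an irreducible $\{0,1\}$-matrix that is not a permutation matrix, for instance an aperiodic matrix of size at least two. Then every action of a finite abelian group on $\CO_A$ by diagonal quasi-free automorphisms is strongly approximately inner.
\end{theoremoz}

The earlier proofs follow R{\o}rdam \cite{Rordam} in solving a cohomological equation for the canonical shift $\phi$ by means of Rokhlin towers. Izumi obtains the towers from the shift on a UHF algebra \cite{BKRS}. Barlak and Szab\'o dilate $\phi$ to an automorphism of a simple \cstar-algebra, tensor with a copy of $\CO_\infty$ found in an equivariant central sequence algebra, and apply Nakamura's theorem \cite{Nakamura}. For outer actions, the later uniqueness theorem of Gabe and Szab\'o \cite{GS} offers another route, because the automorphisms in question are equivariantly homotopic to the identity. That route passes through equivariant $KK$-theory.

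We use none of these tools, nor even the simplicity or pure infiniteness of $\CO_A$. The point is that intertwining \emph{isometries} are much easier to find than intertwining unitaries. Words that do not overlap give an invariant isometry $v$ whose first shifts have orthogonal ranges (Lemma~\ref{lem:marker}). A twisted average of these shifts is an invariant isometry that almost intertwines the identity with any prescribed automorphism multiplying the generators by scalars (Lemma~\ref{lem:average}). A two-line formula then assembles such isometries, taken along a path of automorphisms, into a unitary (Theorem~\ref{thm:unitary}).

Barlak and Szab\'o deduce their result from a technical theorem \cite[Theorem~2.6]{BS} about a larger class of outer actions. At the end we recover that theorem too, with one of its two numbered hypotheses removed (Theorem~\ref{thm:general}). Only there do we use simplicity, pure infiniteness and a standard lemma of Kishimoto on outer automorphisms.

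The ingredients have well-known antecedents. Non-overlapping words go back to the simplicity proofs in \cite{Cuntz77,CK}. Normalized sums of orthogonal translates occur in proofs of the Rokhlin property \cite{Kishimoto95,Nakamura}, and to the best of our recollection Kirchberg uses isometries of this kind in his treatment of $\CO_2$ \cite{Kirchberg}. Theorem~\ref{thm:unitary} is an explicit form of two classical devices: absorption of a dominated homomorphism (cf.\ \cite{Cuntz81,KP}), and the shifting of summands along a discretized homotopy (cf.\ \cite{Phillips}; see also \cite[Section~4]{Szabo} for homotopy rigidity). The averaging over the group in Theorem~\ref{thm:general} is modelled on \cite[Section~3]{GS}. What we contribute is the observation that these devices can be carried out by hand in the fixed point algebra, where they make Rokhlin towers unnecessary.

\section{Preliminaries}

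Throughout, $A$ is an irreducible $n\times n$-matrix over $\{0,1\}$, without zero rows or columns, that is not a permutation matrix.

\begin{defi}[\cite{CK}]
The algebra $\CO_A$ is the universal \cstar-algebra on partial isometries $s_1,\dots,s_n$ such that, with $p_i=s_is_i^*$ and $q_i=s_i^*s_i$,
\[
s_i^*s_j=0\quad(i\neq j),\qquad q_i=\sum_j A(i,j)p_j.
\]
The $s_i$ are non-zero, $\sum_i p_i=1$, and $q_is_j=A(i,j)s_j$.
\end{defi}

\begin{nota}
A finite or infinite word in the letters $1,\dots,n$ is admissible if $A(i,j)=1$ whenever $j$ directly follows $i$. For a word $\mu=\mu_1\cdots\mu_k$ we write $|\mu|=k$ and $s_\mu=s_{\mu_1}\cdots s_{\mu_k}$. If $\mu$ is admissible, then $s_\mu^*s_\mu=q_{\mu_k}$. If $\mu$ and $\nu$ differ in a position that both possess, then $s_\mu^*s_\nu=0$. We call $\mu$ a loop at $i$ if $\mu_1=i$ and $\mu i$ is admissible.

For a unital \cstar-algebra $D$ we put $D_\infty=\ell^\infty(\IN,D)/c_0(\IN,D)$, and regard $D$ as the subalgebra of constant sequences. By polar decomposition, every unitary in $D_\infty$ is represented by a sequence of unitaries.
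\end{nota}

\begin{rem}[cf.\ \cite{Zacharias,CHS}]
Put $R=\CO_A\cap\{q_1,\dots,q_n\}'$ and $\phi(x)=\sum_i s_ixs_i^*$. The relations give
\begin{equation}\label{eq:shift}
\phi(x)s_i=s_ix,\qquad s_i^*\phi(x)=xs_i^*\qquad(x\in R).
\end{equation}
As $\phi(x)$ commutes with each $p_i$, it follows that $\phi$ is a unital $*$-endomorphism of $R$. It is injective on $R$, because $s_i^*\phi(x)s_i=xq_i$ and $\sum_i q_i\geq1$.

If an automorphism $\gamma$ of $\CO_A$ fixes every $q_i$, then $u_\gamma=\sum_i\gamma(s_i)s_i^*$ is a unitary in $R$ and $\gamma(s_i)=u_\gamma s_i$. Conversely, for a unitary $u\in R$ the elements $us_i$ satisfy the defining relations. They therefore determine a unital endomorphism $\lambda_u$ with $\lambda_u(s_i)=us_i$ and $\lambda_u(q_i)=q_i$.
\end{rem}

\begin{defi}[{\cite[Definition~1.7]{BS}, \cite[Definition~3.6]{Izumi}}]
An automorphism of $\CO_A$ is diagonal quasi-free if it fixes every $q_i$ and maps the linear span of $s_1,\dots,s_n$ onto itself.

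An action $\sigma$ of a finite abelian group $G$ on $\CO_A$ is strongly approximately inner if every $\sigma_g$ is the point-norm limit of a sequence $\ad(w_k)$ with unitaries $w_k\in\CO_A^\sigma$. It is outer if $\sigma_g$ is outer for all $g\neq1$.
\end{defi}

The following piece of linear algebra appears in \cite[Proposition~1.8]{BS}. We include a proof.

\begin{prop}\label{prop:diag}
An action $\sigma$ of an abelian group on $\CO_A$ by diagonal quasi-free automorphisms is conjugate to one for which every $s_j$ is an eigenvector.
\end{prop}

\begin{proof}
Write $\sigma_g(s_j)=\sum_i U_g(i,j)s_i$. Since $s_i^*\sigma_g(s_j)=U_g(i,j)q_i$ is fixed by $\sigma_g^{-1}$, we have
\[
U_g(i,j)q_i=\sigma_g^{-1}(s_i)^*s_j=\overline{U_g^{-1}(j,i)}\,q_j.
\]
So $U_g$ is unitary, and $U_g(i,j)\neq0$ forces rows $i$ and $j$ of $A$ to agree. Applying $\sigma_g$ to $q_ks_j=A(k,j)s_j$ shows that it forces columns $i$ and $j$ to agree as well. Thus the commuting unitaries $U_g$ are block diagonal, where two indices lie in the same block if they have the same row and the same column in $A$.

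Choose a block diagonal unitary $Y$ such that all $Y^*U_gY$ are diagonal, and put $t_j=\sum_iY(i,j)s_i$. Then $t_j^*t_k=\delta_{jk}q_j$, and $\sum_{j\in b}t_jt_j^*=\sum_{j\in b}p_j$ for each block $b$. Hence the $t_j$ satisfy the defining relations. The endomorphism $s_j\mapsto t_j$ is invertible, with inverse given by $Y^*$, and each $t_j$ is an eigenvector for $\sigma$.
\end{proof}

\section{Main results}

\begin{lemma}\label{lem:marker}
Let $L,m\geq1$. There are words $\mu^{1},\dots,\mu^{n}$ of a common length such that $v=\sum_i (s_{\mu^i})^m p_i$ is an isometry in $R$ with
\[
v^*\phi^k(v)=0\qquad(1\leq k\leq L).
\]
\end{lemma}

\begin{proof}
Some row of $A$ contains two ones, and every admissible word can be continued to reach the corresponding letter. So each letter begins uncountably many infinite admissible words. Only countably many infinite words are eventually periodic or share a tail with a given one. We can therefore choose infinite admissible words $x^1,\dots,x^n$, with $x^i$ beginning with $i$, such that none is eventually periodic and no two share a tail. If $S$ deletes the first letter, this gives $x^i\neq S^kx^j$ for all $i,j$ and all $k\geq1$.

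Choose $\ell$ such that $x^i$ and $S^kx^j$ differ within the first $\ell$ letters, for all $i,j$ and $1\leq k\leq L$. By irreducibility, the first $\ell+L$ letters of $x^i$ can be continued to a loop $\mu^i$ at $i$. Repeating these loops, we may assume that they have the same length.

The element $(s_{\mu^i})^mp_i$ is an isometry of the corner $p_i\CO_Ap_i$. Hence $v$ is an isometry commuting with all $p_i$, and so $v\in R$. If $|\nu|=k$ with $1\leq k\leq L$, then $\mu^j$ and $\nu\mu^i$ differ in one of the positions $k+1,\dots,k+\ell$, so $s_{\mu^j}^*s_\nu s_{\mu^i}=0$. As $\phi^k(v)=\sum_{|\nu|=k}s_\nu vs_\nu^*$, we get $v^*\phi^k(v)=0$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $\alpha_1,\dots,\alpha_r$ be automorphisms of $\CO_A$ fixing every $q_i$, and let $N\geq1$. Let $v\in R$ be an isometry with $v^*\phi^k(v)=0$ for $1\leq k\leq rN$. Define
\[
\Phi_j(x)=\sum_i s_ix\alpha_j(s_i)^*,\qquad
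W_j=\frac1{\sqrt N}\sum_{k=(j-1)N}^{jN-1}\Phi_j^k(v).
\]
Then $W_j^*W_l=\delta_{jl}1$, and
\[
\|aW_j-W_j\alpha_j(a)\|\leq 2/\sqrt N\qquad\text{for } a\in\{s_i,s_i^*\mid 1\leq i\leq n\}.
\]
\end{lemma}

\begin{proof}
We have $\Phi_j(x)=\phi(x)u_{\alpha_j}^*$. By induction, $\Phi_j^k(v)$ is $\phi^k(v)$ multiplied on the right by a unitary of $R$. Since $\phi^k(v)^*\phi^{k'}(v)=\phi^k(v^*\phi^{k'-k}(v))=0$ for $k<k'<rN$, the $rN$ summands occurring in $W_1,\dots,W_r$ are isometries with mutually orthogonal ranges. This proves $W_j^*W_l=\delta_{jl}1$.

The sum $\Phi_j(W_j)-W_j$ telescopes, so its norm is at most $2/\sqrt N$. The estimates follow, because \eqref{eq:shift} gives
\[
s_iW_j=\Phi_j(W_j)\alpha_j(s_i),\qquad s_i^*\Phi_j(W_j)=W_j\alpha_j(s_i^*).\qedhere
\]
\end{proof}

We now pass from isometries to unitaries.

\begin{theorem}\label{thm:unitary}
Let $D$ be a separable unital \cstar-algebra, let $M\subset D$ be a \cstar-subalgebra containing the unit, and let $(\gamma_t)_{t\in\IR}$ be a point-norm continuous one-parameter group of automorphisms of $D$. Suppose that for every finite list $t_1,\dots,t_r\in\IR$ there are $W_1,\dots,W_r\in M_\infty$ with
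\begin{equation}\label{eq:hyp}
W_j^*W_l=\delta_{jl}1,\qquad aW_j=W_j\gamma_{t_j}(a)\quad(a\in D).
\end{equation}
Then $\gamma_1=\lim_k\ad(w_k)$ for a sequence of unitaries $w_k\in M$.
\end{theorem}

\begin{proof}
Fix $r\geq1$. Choose isometries $W_0,\dots,W_r\in M_\infty$ with orthogonal ranges such that $aW_j=W_j\gamma_{j/r}(a)$ for all $a\in D$. The hypothesis for $t=-1$ gives an isometry $T\in M_\infty$ with $\gamma_1(a)T=Ta$ for all $a\in D$. Taking adjoints, we also have $W_j^*a=\gamma_{j/r}(a)W_j^*$ and $T^*\gamma_1(a)=aT^*$. Set
\begin{align*}
Z&=\Big(1-\sum_{j=0}^rW_jW_j^*\Big)+\sum_{j=1}^rW_{j-1}W_j^*+W_rTW_0^*,\\
w&=ZT^*+W_r(1-TT^*).
\end{align*}
The summands of $Z$ are partial isometries. Their initial projections add up to $1$, and their range projections add up to $1-W_r(1-TT^*)W_r^*$. So $Z$ is an isometry with $1-ZZ^*=W_r(1-TT^*)W_r^*$. The two summands of $w$ are thus partial isometries from $TT^*$ to $ZZ^*$ and from $1-TT^*$ to $1-ZZ^*$. Hence $w$ is a unitary in $M_\infty$.

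Let $a\in D$. It commutes with each $W_jW_j^*$, and also with $W_rTW_0^*$, since
\[
aW_rTW_0^*=W_r\gamma_1(a)TW_0^*=W_rTaW_0^*=W_rTW_0^*a.
\]
Therefore
\[
aZ-Za=\sum_{j=1}^rW_{j-1}\big(\gamma_{(j-1)/r}(a)-\gamma_{j/r}(a)\big)W_j^*.
\]
By orthogonality, the norm of this sum is the largest norm of a summand, which is $\|a-\gamma_{1/r}(a)\|$. As $\gamma_1(a)$ commutes with $TT^*$, we have $aw-w\gamma_1(a)=(aZ-Za)T^*$. Consequently
\[
\|w^*aw-\gamma_1(a)\|\leq\|a-\gamma_{1/r}(a)\|\qquad(a\in D).
\]
On any finite subset of $D$, the right side is small for large $r$. Representing $w^*$ by a sequence of unitaries in $M$ and using separability, we obtain the claim.
\end{proof}

\begin{cor}\label{cor:main}
Every action $\sigma$ of a finite abelian group $G$ on $\CO_A$ by diagonal quasi-free automorphisms is strongly approximately inner.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:diag}, we may assume that $\sigma_h(s_i)=\chi_i(h)s_i$ for characters $\chi_i$ of $G$. Fix $g\in G$ and write $\chi_i(g)=\exp(\mathrm{i}\theta_i)$. Then $\gamma_t(s_i)=\exp(\mathrm{i}t\theta_i)s_i$ defines a continuous one-parameter group that fixes every $q_i$, and $\gamma_1=\sigma_g$.

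Given $t_1,\dots,t_r$ and $N$, take $v$ from Lemma~\ref{lem:marker} with $L=rN$ and $m=|G|$, and apply Lemma~\ref{lem:average} to $\alpha_j=\gamma_{t_j}$. The isometry $v$ is fixed by $\sigma$, because $\chi^{|G|}=1$ for every character $\chi$. Each $\Phi_j$ visibly commutes with $\sigma$, so $W_j\in\CO_A^\sigma$. As $N$ varies, these isometries define elements of $(\CO_A^\sigma)_\infty$ satisfying \eqref{eq:hyp} for $a=s_i$ and $a=s_i^*$, and hence for all $a\in\CO_A$. Now apply Theorem~\ref{thm:unitary} with $M=\CO_A^\sigma$.
\end{proof}

The proof of the theorem in the introduction is now complete. For each $N$, the formula for $w$ already defines a unitary in $\CO_A^\sigma$, so the implementing unitaries are explicit $*$-polynomials in the generators.

As in \cite{BS}, the result carries over to graphs. An automorphism of a graph algebra is called diagonal quasi-free if it fixes the vertex projections and preserves the span of the edge generators.

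\begin{cor}
Let $E$ be a finite strongly connected graph in which some vertex emits at least two edges. Then every action of a finite abelian group on $\cstar(E)$ by diagonal quasi-free automorphisms is strongly approximately inner.
\end{cor}

\begin{proof}
The edge matrix $A_E$ is irreducible and not a permutation matrix. The canonical isomorphism $\cstar(E)\cong\CO_{A_E}$ \cite[Section~1]{KPR} sends the edge generators to the $s_i$ and the vertex projections to the $q_i$. So Corollary~\ref{cor:main} applies.
\end{proof}

It remains to treat the larger class of actions in \cite[Theorem~2.6]{BS}. For this we quote two standard facts.
\begin{enumerate}
\item[(F1)] The algebra $\CO_A$ is simple and purely infinite; see \cite[Theorem~2.14]{CK} and \cite[Section~3]{KPR}. In particular, for positive $x\in\CO_A$ of norm one there is $c\in\CO_A$ with $\|c\|\leq2$ and $c^*x^2c=1$.
\item[(F2)] Given outer automorphisms $\alpha_1,\dots,\alpha_m$ of a simple unital \cstar-algebra $D$, elements $a_1,\dots,a_m\in D$ and $\eps>0$, there is a positive $x\in D$ of norm one with $\|xa_l\alpha_l(x)\|\leq\eps$ for all $l$; see \cite[Lemmas~1.1 and~3.2]{Kishimoto81}.
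\end{enumerate}
For $D=\CO_A$, the product $y=xc$ is then an isometry with
\begin{equation}\label{eq:kish}
\|y^*a_l\alpha_l(y)\|\leq4\eps\qquad(1\leq l\leq m).
\end{equation}

Let $\beta$ be the gauge action, given by $\beta_z(s_i)=zs_i$ for $z\in\IT$. An element $a$ is homogeneous of degree $d$ if $\beta_z(a)=z^da$ for all $z$. Such elements form the closed span of the $s_\mu s_\nu^*$ with $|\mu|-|\nu|=d$. We write $\CF_A$ for the elements of degree zero. For $a$ of degree $d$ and $b\in R$ we have
\begin{equation}\label{eq:degree}
\lim_{k\to\infty}\|a\phi^k(b)-\phi^{k+d}(b)a\|=0.
\end{equation}
Indeed, by \eqref{eq:shift} the difference vanishes if $a=s_\mu s_\nu^*$ and $k\geq|\nu|$.

\begin{lemma}\label{lem:core}
If $x\in R$ commutes with $\phi^k(x)$ for all $k\geq1$, then $x\in\CF_A$.
\end{lemma}

\begin{proof}
Let $z\in\IT$ and $m\geq1$. Lemmas~\ref{lem:marker} and~\ref{lem:average}, with $r=1$ and $\alpha_1=\beta_z$, give homogeneous isometries $V_N$ whose degrees are divisible by $m$ and which satisfy
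\begin{equation}\label{eq:gauge}
\beta_z(a)=\lim_{N\to\infty}V_N^*aV_N\qquad(a\in\CO_A).
\end{equation}
Consider the closed subspace $X=\{a\in\CO_A\mid\lim_k\|[a,\phi^k(x)]\|=0\}$. By \eqref{eq:degree}, $V^*XV\subset X$ for every homogeneous $V$, so $X$ is gauge invariant by \eqref{eq:gauge}. It contains $x$, and hence also the Fourier coefficients $x_d=\int_\IT z^{-d}\beta_z(x)\,dz$.

Suppose that $x_d\neq0$ for some $d\neq0$, and put $b=\phi^{|d|}(x)-x$. From $x_d\in X$ and \eqref{eq:degree} we see that $x_d$ lies in
\[
J=\{a\in\CO_A\mid\lim_k\|\phi^k(b)a\|=0\}.
\]
This is a closed right ideal, and by \eqref{eq:degree} it is also a left ideal. Simplicity gives $1\in J$, and so $b=0$ because $\phi$ is isometric on $R$. Thus $x=\phi^{k|d|}(x)$ for all $k$. By \eqref{eq:degree}, $x$ then commutes with every homogeneous element of degree divisible by $d$. Now \eqref{eq:gauge} with $m=|d|$ shows that $x$ is gauge invariant, contradicting $x_d\neq0$. So $x_d=0$ for all $d\neq0$, and $x=x_0$.
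\end{proof}

The next statement contains \cite[Theorem~2.6]{BS}, which assumes in addition that $A$ is aperiodic and that $\CO_A^\sigma$ has a suitable simple, nuclear, $\phi$-invariant subalgebra.

\begin{theorem}\label{thm:general}
Let $\sigma$ be an outer action of a finite abelian group $G$ on $\CO_A$ that fixes every $q_i$. Suppose that $\phi^k(u_{\sigma_g})\in\CO_A^\sigma$ for all $g\in G$ and $k\geq0$. Then $\sigma$ is strongly approximately inner.
\end{theorem}

\begin{proof}
We first embed $\sigma_g$ into a one-parameter group commuting with $\sigma$. Write $u_g=u_{\sigma_g}$. As in \cite{BS}, we note that $u_{gh}=\sigma_g(u_h)u_g=u_hu_g$, so the $u_g$ commute and have finite spectrum. Moreover, the identity $\sigma_g\circ\phi=\ad(u_g)\circ\phi\circ\sigma_g$, evaluated at $\phi^{k-1}(u_h)$, shows that $u_g$ commutes with $\phi^k(u_h)$ for $k\geq1$. Hence the elements $\phi^k(u_g)$, for $g\in G$ and $k\geq0$, generate a commutative $\phi$-invariant \cstar-algebra $B\subset R$. By Lemma~\ref{lem:core}, $B\subset\CF_A$.

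For a unitary $u\in B$, put $u^{(k)}=u\phi(u)\cdots\phi^{k-1}(u)\in B$. Then $\lambda_u(s_\mu)=u^{(k)}s_\mu$ whenever $|\mu|=k$. The spans of $\{s_\mu s_\nu^*\mid|\mu|=|\nu|=k\}$ increase with $k$ and have dense union in $\CF_A$, so $\lambda_u=\lim_k\ad(u^{(k)})$ on $\CF_A$. In particular $\lambda_u$ fixes $B$ pointwise. It follows that $u\mapsto\lambda_u$ is a homomorphism from the unitary group of $B$ to the automorphism group of $\CO_A$. Fix $g\in G$ and write $u_g=\exp(\mathrm{i}H)$ with $H=H^*\in B$. Then $\gamma_t=\lambda_{\exp(\mathrm{i}tH)}$ is a continuous one-parameter group. It fixes every $q_i$, commutes with every $\sigma_h=\lambda_{u_h}$, and satisfies $\gamma_1=\sigma_g$.

We now verify \eqref{eq:hyp} for $M=\CO_A^\sigma$. Given $t_1,\dots,t_r$ and $N$, take $v$ from Lemma~\ref{lem:marker} with $L=rN$ and $m=1$. By (F1) there are isometries $c_i$ with $c_ic_i^*\leq p_i$. For any isometry $y\in\CO_A$, the element $\sum_ic_iyp_i$ is an isometry in $R$. So Lemma~\ref{lem:average} applies to $\alpha_j=\gamma_{t_j}$ with $v\sum_ic_iyp_i$ in place of $v$. Each resulting $W_j$ is a finite sum of terms $ayb$, with $a$ and $b$ independent of $y$. By outerness and \eqref{eq:kish}, we can therefore choose $y$ such that $\|W_j^*\sigma_h(W_l)\|\leq1/N$ for all $j,l$ and all $h\neq1$.

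Letting $N$ vary, we obtain $W_1,\dots,W_r\in(\CO_A)_\infty$ that satisfy \eqref{eq:hyp} and $W_j^*\sigma_h(W_l)=0$ for $h\neq1$. Since $\gamma$ commutes with $\sigma$, we also have $a\sigma_h(W_j)=\sigma_h(W_j)\gamma_{t_j}(a)$ for all $a\in\CO_A$. Hence the elements
\[
|G|^{-1/2}\sum_{h\in G}\sigma_h(W_j)\in(\CO_A^\sigma)_\infty\qquad(1\leq j\leq r)
\]
satisfy \eqref{eq:hyp}, and Theorem~\ref{thm:unitary} completes the proof.
\end{proof}

\end{document}
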